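\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Pmu}{\mathcal{P}_{\mu}}
\newcommand{\lep}{\stackrel{P}{\preceq}}

\title{A short proof of a conjecture of Kottwitz and Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gashi's theorem, conjectured by Kottwitz and Rapoport, that the converse to Mazur's Inequality holds for split and unramified quasi-split reductive groups. One induction treats all root systems, with or without an automorphism, and makes no use of their classification.
\end{abstract}

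\maketitle

\section{Introduction}

Mazur's Inequality \cite{mazur} compares two invariants of a lattice $\Lambda$ in an isocrystal $(V,\Phi)$ over $\overline{\mathbb{F}}_p$. The slopes of $\Phi$ form the Newton vector, and the elementary divisors of $\Phi(\Lambda)$ relative to $\Lambda$ form the Hodge vector. The inequality says that the second dominates the first. Kottwitz and Rapoport \cite{krapo} showed that there is no further constraint: every nonincreasing integer vector that dominates the Newton vector is the Hodge vector of some lattice. They conjectured that the same holds when $GL_n$ is replaced by any unramified reductive group, and Gashi \cite{gashi} proved this. The purpose of this note is to give a much shorter proof. We begin with the notation needed to state the results.

Let $F$ be a finite extension of $\mathbb{Q}_p$ with uniformizer $\pi$. Let $L$ be the completed maximal unramified extension of $F$, and $\sigma$ its Frobenius automorphism. Their rings of integers are $\mathfrak{o}_F$ and $\mathfrak{o}_L$. Fix a connected reductive group $G$ over $\mathfrak{o}_F$, so that $G$ is quasi-split over $F$ and split over $L$. Fix also, over $\mathfrak{o}_F$, a Borel subgroup $B=TU$ and a parabolic subgroup $P=MN\supset B$ with $M\supset T$. Put $K=G(\mathfrak{o}_L)$, $X=X_*(T)$ and $\mathfrak{a}=X\otimes_{\Z}\R$. For $b\in G(L)$ and dominant $\mu\in X$, the associated affine Deligne-Lusztig variety is
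$$X_\mu^G(b)=\{g\in G(L)/K : g^{-1}b\sigma(g)\in K\mu(\pi)K\}.$$

Write $R$, $R_M$ and $R_N$ for the sets of roots of $T$ in $G$, $M$ and $N$ over $L$. Write $W$ and $W_M$ for the Weyl groups of $R$ and $R_M$, $\Delta$ for the set of simple roots, and $\Delta_N$ for $\Delta\cap R_N$. Let $X_G$ and $X_M$ be the quotients of $X$ by the coroot lattices of $G$ and $M$, and let
$$\phi:X\longrightarrow Y_M:=X_M/(1-\sigma)X_M$$
be the projection. For $\nu\in Y_M$, the relation $\nu\lep\mu$ means that $\phi(\mu)-\nu$ is a nonnegative integral combination of the $\phi(\alpha^\vee)$, $\alpha\in\Delta_N$.

Let $H$ be the finite group of automorphisms of $X$ generated by $W_M$ and $\sigma$. For $v\in\mathfrak{a}$, put
$$\bar v=\frac{1}{|H|}\sum_{h\in H}hv.$$
Averaging kills $(1-\sigma)X$ and the coroots of $M$, so $\bar\nu\in\mathfrak{a}$ is defined for $\nu\in Y_M$ as well. This is the usual identification of $Y_M\otimes_{\Z}\R$ with the fixed space $\mathfrak{a}^H$. We call $\nu$ \emph{dominant} if $\bar\nu$ is dominant. The set $Y_M^+$ of \cite{kot} and \cite{gashi} is defined by $\langle\alpha,\bar\nu\rangle>0$ for all $\alpha\in R_N$, so all its elements are dominant.

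Finally, let $\kappa_M:M(L)\to Y_M$ be the Kottwitz homomorphism \cite{kotiso,kotiso2}. It is constant on $\sigma$-conjugacy classes, trivial on $M(\mathfrak{o}_L)$ and $(U\cap M)(L)$, and sends $x(\pi)$ to $\phi(x)$. An element of $M(L)$ is \emph{basic} if its Newton point is central in $M$.

The main result covers the split and quasi-split cases together \cite[Theorems 1.1 and 5.1]{gashi}.

\begin{theorem}\label{main}
Let $\mu\in X$ be dominant. Let $b\in M(L)$ be basic with $\kappa_M(b)$ dominant, for instance $\kappa_M(b)\in Y_M^+$. Then
$$X_\mu^G(b)\neq\emptyset\iff\kappa_M(b)\lep\mu.$$
\end{theorem}

The implication from left to right is the group-theoretic Mazur Inequality of Rapoport and Richartz \cite{rapritch}. To approach the converse, one introduces the set
$$\Pmu=\{x\in X : x \text{ and } \mu \text{ have the same image in } X_G, \text{ and } x\in\Conv(W\mu)\},$$
where $\Conv$ denotes the convex hull in $\mathfrak{a}$. For every dominant $\mu$ and every basic $b\in M(L)$, one has
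\begin{equation}\label{criterion}
X_\mu^G(b)\neq\emptyset\iff\kappa_M(b)\in\phi(\Pmu)
\end{equation}
(\cite[Proposition 4.6]{krapo}, and in this generality \cite[Theorem 4.3]{kot}). This criterion is also the starting point of \cite{gashi}. It reduces Theorem \ref{main} to the following statement about root systems \cite[Theorem 5.2]{gashi}, which is where the difficulty lay.

\begin{theorem}[Kottwitz-Rapoport Conjecture; quasi-split case]\label{quasi}
Let $\mu\in X$ and $\nu\in Y_M$ be dominant. Then $\nu\lep\mu$ if and only if $\nu\in\phi(\Pmu)$.
\end{theorem}

When $G$ is split, $\sigma$ acts trivially on $X$ and $Y_M=X_M$. The conjecture is then usually stated as a description of the whole of $\phi(\Pmu)$ \cite[Theorem 1.2]{gashi}.

\begin{theorem}[Kottwitz-Rapoport Conjecture; split case]\label{split}
Suppose that $G$ is split, and let $\mu\in X$ be dominant. An element $\nu\in X_M$ belongs to $\phi(\Pmu)$ if and only if
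\begin{itemize}
\item[(i)] $\nu$ and $\mu$ have the same image in $X_G$, and
\item[(ii)] the image of $\nu$ in $X_M\otimes_{\Z}\R$ lies in the image of $\Conv(W\mu)$.
\end{itemize}
\end{theorem}

Before \cite{gashi}, the conjecture was known for $GL_n$ and $GSp_{2n}$ \cite{krapo}, for split classical groups \cite{cathy}, and for minuscule $\mu$ \cite{win}. Gashi's proof constructs a particular lift of $\nu$ from its $M$-minuscule lift and shows that it lies in $\Pmu$. For simply-laced systems this uses minuscule Weyl group elements, in joint work with Schedler \cite{GS}, and an analysis of Dynkin diagrams. The other types are reached by folding, and the quasi-split case needs a further argument based on a lemma of Stembridge. He later extended the non-emptiness criterion to ramified quasi-split groups \cite[Theorem 7.1]{he} and to unions of affine Deligne-Lusztig varieties at parahoric level \cite{he2}. Hopkins and Postnikov \cite{HP} met Theorem \ref{split} as an integrality property of slices of permutohedra. Their proof rests on a case-by-case check (see also \cite{CM}), and they ask for a uniform one.

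We do not choose a lift of $\nu$ in advance. We start at $\mu$ and subtract one coroot at a time, staying inside $\Pmu$, until the image in $Y_M$ is $\nu$. For $M=T$ and $\sigma=1$, this is the classical argument for saturated sets of weights \cite[\S13.4, Lemma B]{humphreys}, which is our model. That classical arguments with roots can survive projection to the center of a Levi subgroup is the theme of Kostant's paper \cite{kostant}. The step we add is to choose a simple root by looking at $H$-averages, and then to subtract a suitable $H$-conjugate of its coroot.

Section \ref{secquasi} contains this argument and proves Theorem \ref{quasi}. Section \ref{secsplit} deduces Theorem \ref{split} by a change of Weyl chamber. Section \ref{secmain} deduces Theorem \ref{main} and, for completeness, recalls the proof of (\ref{criterion}). No result of \cite{gashi} is used.

\section{Proof of Theorem \ref{quasi}}\label{secquasi}

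Fix a positive definite inner product $(\,,\,)$ on $\mathfrak{a}$ that is invariant under $W$ and $\sigma$. For a root $\alpha$ and $v\in\mathfrak{a}$, the numbers $(\alpha^\vee,v)$ and $\langle\alpha,v\rangle$ have the same sign. Both $W_M$ and $\sigma$ permute $R_N$ and act trivially on $Y_M$. Hence $H$ permutes $R_N$, and $\phi(hx)=\phi(x)$ for all $h\in H$ and $x\in X$. We also need two standard facts.

\begin{lemma}\label{standard}
Let $\mu\in X$ be dominant.
\begin{itemize}
\item[(a)] If $v\in\Conv(W\mu)$, then $\mu-v$ is a nonnegative real combination of simple coroots.
\item[(b)] If $x\in\Pmu$ and $\beta$ is a root with $\langle\beta,x\rangle>0$, then $x-\beta^\vee\in\Pmu$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds for $v\in W\mu$ by \cite[VI, \S1.6, Proposition 18]{bourbaki}, and so for convex combinations. In (b), the integer $\langle\beta,x\rangle$ is at least $1$. Thus $x-\beta^\vee$ lies on the segment from $x$ to $s_\beta x=x-\langle\beta,x\rangle\beta^\vee$, whose endpoints are in $\Conv(W\mu)$. Its image in $X_G$ is that of $x$.
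\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
If $x\in\Pmu$, then $\mu-x$ is an integral combination of simple coroots, with nonnegative coefficients by Lemma \ref{standard}(a). Applying $\phi$ gives $\phi(x)\lep\mu$.

Conversely, suppose that $\nu\lep\mu$. Consider all relations
\begin{equation}\label{relation}
\phi(x)-\nu=\sum_{\alpha\in\Delta_N}c_\alpha\,\phi(\alpha^\vee),\qquad x\in\Pmu,\quad c_\alpha\in\Z_{\geq0}.
\end{equation}
There is one with $x=\mu$. Choose one for which $\sum c_\alpha$ is least. If this sum is $0$, then $\nu=\phi(x)$ and we are done, so assume that it is positive.

Taking averages in (\ref{relation}), we get
$$d:=\bar x-\bar\nu=\sum_{\alpha\in\Delta_N}c_\alpha\,\overline{\alpha^\vee}.$$
Since $H$ permutes $R_N$, each $\overline{\alpha^\vee}$ here is an average of positive coroots, and so $d\neq0$. Since $d$ is fixed by $H$, we have $(\overline{\alpha^\vee},d)=(\alpha^\vee,d)$. Therefore
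$$0<(d,d)=\sum_{\alpha\in\Delta_N}c_\alpha\,(\alpha^\vee,d),$$
and some $\alpha\in\Delta_N$ satisfies $c_\alpha\geq1$ and $\langle\alpha,d\rangle>0$. As $\bar\nu$ is dominant,
$$\frac{1}{|H|}\sum_{h\in H}\langle h\alpha,x\rangle=\langle\alpha,\bar x\rangle=\langle\alpha,\bar\nu\rangle+\langle\alpha,d\rangle>0.$$
So $\langle\beta,x\rangle>0$ for some root $\beta\in H\alpha$. By Lemma \ref{standard}(b), $x-\beta^\vee$ lies in $\Pmu$. Since $\phi(\beta^\vee)=\phi(\alpha^\vee)$, the relation (\ref{relation}) remains true when $x$ is replaced by $x-\beta^\vee$ and $c_\alpha$ by $c_\alpha-1$. This contradicts minimality.
\end{proof}

\begin{remark}
The relation (\ref{relation}) is kept in $Y_M$ itself throughout, so torsion in $Y_M$ needs no separate treatment. The passage from $\alpha$ to $\beta$ cannot be omitted. For example, take $G=GL_3$, $M=GL_2\times GL_1$, $\mu=(4,0,0)$ and $\nu=(3,1)\in X_M=\Z^2$. Subtracting the simple coroot $(0,1,-1)$ from $\mu$ leaves $\Pmu$. Subtracting its $W_M$-conjugate $(1,0,-1)$ gives the lift $(3,0,1)\in\Pmu$ of $\nu$.
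\end{remark}

\section{The case of split groups}\label{secsplit}

In this section $G$ is split, so $H=W_M$. The map $v\mapsto\bar v$ is the orthogonal projection whose kernel is spanned by the coroots of $M$. Condition (ii) of Theorem \ref{split} therefore says that $\bar\nu=\bar v$ for some $v\in\Conv(W\mu)$.

\begin{proof}[Proof of Theorem \ref{split}]
Elements of $\phi(\Pmu)$ satisfy (i) and (ii) by definition. Conversely, let $\nu$ satisfy (i) and (ii). Since $\Conv(W\mu)$ is convex and stable under $W_M$, it contains $\bar\nu$.

We first arrange that $\nu$ is dominant. Choose $\xi\in\mathfrak{a}$ such that the roots vanishing on $\xi$ are exactly those of $M$. For small $\varepsilon>0$, the point $\xi'=\bar\nu+\varepsilon\xi$ has the same property, and every root that is nonzero on $\bar\nu$ has the same sign on $\xi'$ as on $\bar\nu$. Take a closed Weyl chamber containing $\xi'$. It contains $\bar\nu$, and $R_M$ is generated by those of its simple roots that vanish on $\xi'$. So for this chamber $M$ is a standard Levi subgroup and $\nu$ is dominant. The set $\phi(\Pmu)$ and conditions (i) and (ii) depend only on $T$, $M$ and the orbit $W\mu$. We may therefore replace $B$ and $P$ by the subgroups given by the new chamber, and $\mu$ by its conjugate in that chamber.

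Now let $x\in X$ be any lift of $\nu$. By (i), $\mu-x=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\in\Z$. The difference $x-\bar\nu=x-\bar x$ is a real combination of the simple coroots of $M$. Hence, for $\alpha\in\Delta_N$, the integer $c_\alpha$ is also the coefficient of $\alpha^\vee$ in $\mu-\bar\nu$, which is nonnegative by Lemma \ref{standard}(a). Thus $\nu\lep\mu$, and Theorem \ref{quasi} gives $\nu\in\phi(\Pmu)$.
\end{proof}

\begin{remark}
The roots lying in any given linear subspace form a Levi subsystem \cite[VI, \S1.7, Proposition 24]{bourbaki}. So Theorem \ref{split} shows the following: if an affine subspace parallel to a span of coroots meets both $\Conv(W\mu)$ and the translate by $\mu$ of the coroot lattice, then it meets $\Pmu$. With roots and coroots exchanged, this is the lemma on slices of permutohedra in \cite[\S1]{HP}, which thus has a uniform proof.
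\end{remark}

\section{Proof of Theorem \ref{main}}\label{secmain}

By (\ref{criterion}), $X_\mu^G(b)$ is non-empty if and only if $\kappa_M(b)\in\phi(\Pmu)$. By Theorem \ref{quasi}, applied to $\nu=\kappa_M(b)$, this holds if and only if $\kappa_M(b)\lep\mu$. This proves Theorem \ref{main}. \qed

\medskip

We close by recalling why (\ref{criterion}) holds. Nothing here is new; the argument is that of \cite[\S4]{krapo} and \cite[\S4]{kot}. Put $K_M=M(\mathfrak{o}_L)$. Besides the Iwasawa and Cartan decompositions, it uses the following facts.
\begin{itemize}
\item[(A)] For $x\in X$, the set $x(\pi)U(L)$ meets $K\mu(\pi)K$ if and only if $x\in\Pmu$ (see \cite[Theorem 1.1]{rapoport} and the proof of \cite[Lemma 4.5]{krapo}).
\item[(B)] Basic elements of $M(L)$ with the same image under $\kappa_M$ are $\sigma$-conjugate in $M(L)$ \cite[5.6]{kotiso}.
\item[(C)] For $m\in M(L)$ and $n\in N(L)$, the elements $m$ and $mn$ are $\sigma$-conjugate in $P(L)$ \cite[3.6]{kotiso2}.
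\item[(D)] Every double coset $K_M\lambda(\pi)K_M$, with $\lambda\in X$, contains a basic element of $M(L)$.
\end{itemize}
For (D), let $w\in W_M$ be a product of simple reflections of $M$, one from each $\sigma$-orbit, and let $\dot w\in K_M$ represent it. Then $w\sigma$ fixes no nonzero vector in the span of the coroots of $M$ \cite[\S7]{springer}. The Newton point of $\lambda(\pi)\dot w$ is the average of $\lambda$ under the powers of $w\sigma$. It is fixed by $w\sigma$, and hence central in $M$.

Suppose that $g^{-1}b\sigma(g)\in K\mu(\pi)K$. By the Iwasawa decomposition we may take $g\in P(L)$. Then $g^{-1}b\sigma(g)=mn$, where $n\in N(L)$ and $m$ is $\sigma$-conjugate to $b$ in $M(L)$. Write $m=k\,x(\pi)u$ with $k\in K_M$, $x\in X$ and $u\in(U\cap M)(L)$. Then $x\in\Pmu$ by (A), and $\kappa_M(b)=\kappa_M(m)=\phi(x)$.

Conversely, suppose that $\kappa_M(b)=\phi(x)$ with $x\in\Pmu$. By (A), $K\mu(\pi)K$ contains an element $mn$ with $m\in x(\pi)(U\cap M)(L)$ and $n\in N(L)$. In particular $\kappa_M(m)=\kappa_M(b)$. Since $K_M$ normalizes $N(L)$, we may replace $m$ by any element of $K_MmK_M$, at the cost of changing $n$. By the Cartan decomposition and (D), we may therefore assume that $m$ is basic. Then $mn$ is $\sigma$-conjugate to $b$ by (B) and (C), so $X_\mu^G(b)\neq\emptyset$.

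\begin{thebibliography}{99}

\bibitem{bourbaki} N. BOURBAKI, \textsl{Lie groups and Lie algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem{CM} P. CELLINI and M. MARIETTI, \textsl{Root systems, affine subspaces, and projections}, arXiv:2109.00944.

\bibitem{gashi} Q. R. GASHI, \textsl{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 1017--1038. Theorem numbers refer to arXiv:0805.4575.

\bibitem{GS} Q. R. GASHI and T. SCHEDLER, \textsl{On dominance and minuscule Weyl group elements}, arXiv:0908.1091.

\bibitem{he} X. HE, \textsl{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. (2) \textbf{179} (2014), 367--404.

\bibitem{he2} X. HE, \textsl{Kottwitz-Rapoport conjecture on unions of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 1125--1141.

\bibitem{HP} S. HOPKINS and A. POSTNIKOV, \textsl{A positive formula for the Ehrhart-like polynomials from root system chip-firing}, Algebr. Comb. \textbf{2} (2019), 1159--1196.

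\bibitem{humphreys} J. E. HUMPHREYS, \textsl{Introduction to Lie algebras and representation theory}, Grad. Texts in Math. 9, Springer-Verlag, New York, 1972.

\bibitem{kostant} B. KOSTANT, \textsl{Root systems for Levi factors and Borel-de Siebenthal theory}, arXiv:0711.2809.

\bibitem{kotiso} R. E. KOTTWITZ, \textsl{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem{kotiso2} R. E. KOTTWITZ, \textsl{Isocrystals with additional structure. II}, Compositio Math. \textbf{109} (1997), 255--339.

\bibitem{kot} R. E. KOTTWITZ, \textsl{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. \textbf{2003}, no. 26, 1433--1447.

\bibitem{krapo} R. E. KOTTWITZ and M. RAPOPORT, \textsl{On the existence of $F$-crystals}, Comment. Math. Helv. \textbf{78} (2003), 153--184.

\bibitem{cathy} C. LUCARELLI, \textsl{A converse to Mazur's inequality for split classical groups}, J. Inst. Math. Jussieu \textbf{3} (2004), 165--183.

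\bibitem{mazur} B. MAZUR, \textsl{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. \textbf{78} (1972), 653--667.

\bibitem{rapoport} M. RAPOPORT, \textsl{A positivity property of the Satake isomorphism}, Manuscripta Math. \textbf{101} (2000), 153--166.

\bibitem{rapritch} M. RAPOPORT and M. RICHARTZ, \textsl{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. \textbf{103} (1996), 153--181.

\bibitem{springer} T. A. SPRINGER, \textsl{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{win} J.-P. WINTENBERGER, \textsl{Existence de $F$-cristaux avec structures suppl\'ementaires}, Adv. Math. \textbf{190} (2005), 196--224.

\end{thebibliography}
\end{document}
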